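\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[utf8]{inputenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\W}{\mathcal{W}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Real tight structures on hyperbolic 3-manifolds]{Real tight contact structures on hyperbolic 3-manifolds and Dehn fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 57K33; Secondary 57K32, 57M60}

\begin{abstract}
We prove that a closed hyperbolic real 3-manifold with nonempty real part carries only finitely many real tight contact structures up to equivariant isotopy. This is a real counterpart of the finiteness theorem of Colin, Giroux and Honda. We also show that the count is often zero: if a real structure acts freely on the boundary torus of a compact 3-manifold, then the slopes of its real tight Dehn fillings lie in a closed set of measure zero. As a by-product we obtain closed hyperbolic real 3-manifolds of arbitrarily large first Betti number which carry tight contact structures but no real tight one.
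\end{abstract}


\maketitle

\section{Introduction}

A real 3-manifold is an oriented 3-manifold $M$ with a nontrivial orientation preserving involution $c$, its real structure. The fixed point set $L$ is called the real part. A positive cooriented contact structure is real if $c$ preserves its planes and reverses its coorientation. Links of real algebraic surface singularities and boundaries of real Stein domains are natural examples. Every closed real 3-manifold carries a real contact structure \cite{co}.

Much less is known about real \emph{tight} structures. They have been studied on the ball and on solid tori by \"Ozt\"urk and Salepci \cite{os}, on solid tori, $S^3$ and some lens spaces by Onaran and \"Ozt\"urk \cite{oo}, and on $\R^3$, $D^3$, $S^3$ and $S^2\times S^1$ by Torresani \cite{to}. In the absence of a real structure there are two general theorems. A closed atoroidal 3-manifold has finitely many tight structures up to isotopy \cite{cgh}, and a closed irreducible one with positive first Betti number has at least one \cite{ga,et}. To our knowledge the real versions of both statements have been open for hyperbolic manifolds. Here we show that the first one holds and the second one fails.

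\begin{theorem}
\label{finite}
(Section~\ref{secfin}) A closed hyperbolic real 3-manifold with nonempty real part carries only finitely many real tight contact structures up to equivariant isotopy.
\end{theorem}

In particular the twisting number of the real part is bounded from below as well as from above. The theorem does not follow from \cite{cgh}, since isotopic real structures need not be equivariantly isotopic. Some hypothesis is needed: on $T^3$ with $c(x,y,z)=(-x,-y,z)$ the structures $\ker(\cos 2\pi nz\,dx-\sin 2\pi nz\,dy)$, $n\geq 1$, are real tight and the real knots have twisting $-n$.

Now let $Y$ be a compact connected real 3-manifold whose boundary is a torus on which $c$ acts freely. An example is the exterior of a knot of period 2. The real structure extends over every Dehn filling $Y(r)$. Fix a basis of $H_1(\partial Y)$ and write slopes as regular continued fractions $r=[\alpha_0;\alpha_1,\ldots,\alpha_m]$ with $\alpha_m\geq2$.

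\begin{theorem}
\label{none}
(Section~\ref{secnone}) There is a number $D$, depending only on $(Y,c)$ and the basis, with the following property. If $\alpha_{i+1}=\cdots=\alpha_{i+6}=1$ for some $i\geq D$, then $Y(r)$ carries no real tight contact structure. Consequently the closure of the set of slopes of real tight fillings has measure zero.
\end{theorem}

\begin{coro}
\label{betti}
For every $b\geq1$ there are infinitely many closed hyperbolic real 3-manifolds with nonempty real part and first Betti number at least $b$ which, for either orientation, carry tight contact structures but no real tight one.
\end{coro}

The starting point is an idea of \cite{oo}. Along a real solid torus bypasses come in symmetric pairs of opposite sign, and tightness leaves very little room for such pairs. Onaran and \"Ozt\"urk turn this into restrictions on boundary slopes, which they compare across the Heegaard torus of a lens space. We prove two restrictions of this kind in Section~\ref{sectori}, and then replace the second Heegaard solid torus by an arbitrary manifold.

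To do so we need a normal form (Section~\ref{secnormal}). Its scheme is that of Colin, Giroux and Honda \cite{cgh}: minimize the dividing sets on a cell decomposition, find spirals in the cells, and describe all tight structures by Lutz twists along carried surfaces. We give a full proof, because here the quotient structure is not coorientable and the twisting of the real part is not ours to minimize. The last and hardest step of \cite{cgh} is replaced by two facts. An angled decomposition in the sense of Casson and Lackenby \cite{la} has no normal tori other than the cusps. An invariant torus that meets the real part does so in exactly four points, and its invariant line fields do not wind. For Theorem~\ref{none} we also use Hatcher's argument on boundary slopes \cite{ha}. The nearest earlier statement of this shape is Hu's \cite{hu}, on Dehn fillings with a taut foliation of vanishing Euler class transverse to the core.

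Theorem~\ref{finite} leaves open the case of an empty real part. Theorem~\ref{none} says nothing about involutions with fixed points on $\partial Y$.

\section{Preliminaries}
\label{secpre}

We use convex surface theory as in \cite{gi,ho}: Giroux's flexibility theorem, Legendrian realization, edge rounding and bypasses. We recall three facts. A tight ball with convex boundary has connected dividing set and is determined, up to isotopy relative to the boundary, by its characteristic foliation \cite{el}. Gluing tight balls along convex disks with connected dividing set gives a tight ball. A bypass that would not change the isotopy class of the dividing set, called a trivial one, always exists \cite{ho2}.

Number the three dividing strands met by an attaching arc consecutively, and call their left and right ends $l_1,l_2,l_3$ and $r_1,r_2,r_3$. Depending on the side of attachment, a bypass reconnects them in one of two ways:
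$$\mbox{(I)}\quad l_2l_3,\; r_1r_2,\; l_1r_3; \qquad\qquad \mbox{(II)}\quad l_1l_2,\; r_2r_3,\; r_1l_3.$$

On the solid torus $\R/\Z\times D^2$, with coordinates $(y,u,v)$, the real structures that are free on the boundary are, in the notation of \cite{oo},
$$c_2(y,u,v)=(y,-u,-v),\qquad c_3(y,u,v)=(y+\tfrac12,u,v),\qquad c_4=c_2\circ c_3 .$$
A free orientation preserving involution of a torus is conjugate to a translation, so it extends over any filling as one of these.

\subsection{Standard neighborhoods and quotients}

A real knot is Legendrian. In suitable coordinates it has the standard neighborhood $\ker(\cos2\pi y\,du-\sin2\pi y\,dv)$ with real structure $c_2$. An invariant knot on which $c$ acts freely can be made Legendrian equivariantly, and then has a standard neighborhood with real structure $c_3$ or $c_4$. In every case the boundary is convex with two dividing curves, which $c$ exchanges. See \cite{os} and \cite[Section~2.1]{oo}.

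Remove from $M$ the interiors of finitely many such invariant solid tori, called \emph{tubes}, whose union contains $L$. Call the result $\tilde X$ and put $X=\tilde X/c$. A real contact structure $\xi$ descends to a contact structure $\zeta$ on $X$, which need not be coorientable. We call a contact structure on $X$ \emph{tight} if its lift to $\tilde X$ is tight. The boundary of a standard tube descends to a convex torus with \emph{connected} dividing set. For a real knot this curve meets the meridian of the quotient tube once.

The tools listed above remain valid on $X$. Edge rounding and bypass attachment are local. Flexibility and Legendrian realization are proved by a construction on each component of the complement of the dividing set, where $\zeta$ is cooriented by the contact vector field, followed by Moser's argument. We will need to perturb a surface to a convex one only inside a ball.

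Two contact structures on $X$ are \emph{equivalent} if they are joined by a path of contact structures with convex boundary. They then differ by an isotopy of $X$ and a motion of $\partial X$ through convex surfaces. Hence any structure equivalent to the quotient of $\xi$ is itself the quotient of a real structure equivariantly isotopic to $\xi$.

\begin{lemma}
\label{equiv}
If all tubes are standard neighborhoods of real knots, then the equivalence class of $\zeta$ determines $\xi$ up to equivariant isotopy and coorientation.
\end{lemma}

\noindent {\it Proof:}
The dividing slopes determine the twisting numbers. So we may assume that two real structures with equivalent quotients agree on the tubes. The foliations divided by a given curve form a contractible space. Every loop of essential curves on a torus is homotopic to a loop of translates. Therefore the two quotients differ by an isotopy fixed near $\partial X$ and Dehn twists along boundary parallel tori. The lift of such a twist is undone equivariantly by rotating the tube. \hfill $\Box$

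\subsection{Twisting along a surface}

Let $\tau\subset\zeta$ be a line field on an open set, and let $S$ be a properly embedded surface transverse to $\tau$. Along the leaves of $\tau$ the contact plane turns monotonically about $\tau$. Locally $\tau=\partial_s$ and $\zeta=\ker(\cos\theta\,dx-\sin\theta\,dy)$ with $\partial_s\theta>0$.

To \emph{twist $j$ times along $S$} is to insert $j$ further half turns in a thin neighborhood of $S$. This is the Lutz modification of \cite[Section~1.4]{cgh}. The new structure still contains $\tau$, and it changes by an isotopy when $S$ slides along $\tau$. If $S$ is two-sided, the new structure contains a layer $S\times[0,j\pi]$ on which $\theta(p,s)=\theta(p,0)+s$.

\section{Real tight solid tori}
\label{sectori}

In this section $N$ is a tube in a real tight manifold. Its boundary is convex and descends to a torus $T\subset\partial X$ with connected dividing set $\Gamma$. We draw $\Gamma$ straight.

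\subsection{Bypasses along a real solid torus}

\begin{lemma}
\label{rigid}
Let $\delta\subset T$ be a straight attaching arc.

(a) If there is a bypass in $X$ along $\delta$, the new dividing set is again connected.

(b) Suppose that the core of $N$ is real, and that some meridian of $N/c$ meets $\Gamma$ once and misses $\delta$. Then there is no bypass in $X$ along $\delta$.
\end{lemma}

\noindent {\it Proof:}
(a) Choose coordinates on $T$ in which $\Gamma$ is horizontal and $\delta$ advances horizontally by less than $1/2$ between consecutive crossings. Some vertical circle misses $\delta$ and meets $\Gamma$ once. It also meets the new dividing set once, so the latter has exactly one essential component. Tightness excludes inessential ones.

(b) Cut $T$ along the meridian. In the resulting annulus $\Gamma$ is a single spiral. After a reflection if necessary, it joins $r_1$ to $l_2$ and $r_2$ to $l_3$, going once around the annulus each time.

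In case (I) the bypass creates the closed curve $r_1l_2l_3r_2$. This curve goes around once forwards and once backwards, so it is contractible. This contradicts tightness.

In case (II) pass to $\partial N$, whose meridian covers that of $N/c$ twice, and attach only one of the two lifts of the bypass. For this lift, the dividing set joins $r_1$ to $l_3$ by an arc going once around the meridian of $N$. The bypass closes that arc up. We get a solid torus with a meridional dividing curve, which is overtwisted. \hfill $\Box$

\subsection{Signs in a real solid torus}

Let $r$ be the meridian of $N$ and $s$ the dividing slope of $\partial N$. Write $\Delta$ for the geometric intersection number of slopes. The slopes of the convex tori around the core of $N$ fill one of the two arcs from $r$ to $s$. Let
$$r=s_{-1},\,s_0,\,\ldots,\,s_n=s$$
be the shortest Farey path running monotonically along this arc. With consistent orientations, $s_{i-1}+s_{i+1}=k_is_i$ with integers $k_i\geq2$ for $0\leq i<n$.

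By \cite[Section~4]{ho}, $N$ is a standard neighborhood of slope $s_0$ followed by $n$ basic slices. Its relative Euler number on a meridian disk is
$$e=\sum_{i=1}^n\varepsilon_i(\Delta_i-\Delta_{i-1}),\qquad \Delta_i=\Delta(r,s_i),\quad \varepsilon_i=\pm1 .$$

\begin{lemma}
\label{blocks}
No two consecutive numbers $k_i,k_{i+1}$ are both greater than $2$.
\end{lemma}

\noindent {\it Proof:}
The involution preserves the class of the oriented meridian disk and reverses the coorientation of $\xi$. Thus $e=-e$, and $e=0$.

Put $d_i=\Delta_i-\Delta_{i-1}>0$, so that $d_{i+1}=d_i+(k_i-2)\Delta_i$. If $k_i=2$ then $d_{i+1}=d_i$. If $k_i>2$ then $d_{i+1}>\Delta_i>d_1+\cdots+d_i$. Group the slices into blocks on which $d_i$ is constant. The contribution of the last block to $e$ is a multiple of a number that exceeds the sum of all earlier $d_i$, so it vanishes. By induction every block contributes zero, and hence has even length. If $k_i,k_{i+1}>2$, the slice from $s_i$ to $s_{i+1}$ is a block of length one. \hfill $\Box$

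\begin{remark}
The first version of \cite{oo} asserts that $N$ is always a standard neighborhood, that is $n=0$. This is too strong. In the standard real $S^3$ take an invariant Legendrian unknot with $tb=-1$ on which $c$ acts freely, and stabilize it at two points exchanged by $c$. Its exterior is a $c_2$-real tight solid torus with $n=2$. We use no classification statement from \cite{oo}.
\end{remark}

\section{Normal form on the quotient}
\label{secnormal}

Let $X$ be connected, with nonempty boundary consisting of tori $T_i$. Fix an ideal polyhedral decomposition of $X$, for instance an ideal triangulation. In this section \emph{bounded} means bounded by a constant that depends only on the topological choices made in Section~\ref{position}.

\subsection{Minimal position}
\label{position}

Thicken the edges to \emph{tunnels} $D^2\times I$. Each has two \emph{feet} $D^2\times\partial I$ on $\partial X$ and a side annulus $A_j$. Let $V$ be the closure of the complement of the tunnels and $\Sigma=\partial V$. The \emph{faces} are disjoint disks that cut $V$ into balls. These balls and the tunnels are the \emph{cells}.

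On $T_i$ choose straight curves $a_i,b_i$ that meet once. Move all feet on $T_i$ into a small disk $U_i$ around the intersection point. The \emph{bands} are thin neighborhoods of the arcs $a_i-U_i$ and $b_i-U_i$, and of one segment $\{pt\}\times I$ in each $A_j$. The rest of $\Sigma-\bigcup U_i$ consists of a square on each $T_i$ and a rectangle on each $A_j$. Push the boundaries of the faces off the squares and rectangles, so that they run along the bands in parallel strands, called \emph{gates}. We arrange that each band contains a gate, and that each side of a face along an edge gives exactly one gate.

A contact structure $\zeta$ on $X$ is \emph{stiff} if it is tight, each $T_i$ is convex with connected essential dividing set $\Gamma_i$, and, when $\Gamma_i$ is drawn straight, there is no bypass along an arc of $a_i-U_i$ or $b_i-U_i$.

We say that $\zeta$ is \emph{in position} if the following hold.
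\begin{enumerate}
\item Each $\Gamma_i$ is obtained from a straight multicurve missing $U_i$ by pushing a finger into $U_i$ through a fixed corner of the square. The fingers are chosen once and for all, so that $\Gamma_i$ crosses every foot in one arc and the boundary of every face meets a finger.
\item Each $A_j$ is convex with Legendrian boundary, and its dividing set crosses the band in $x_j$ parallel segments.
\end{enumerate}
The \emph{complexity} is $\sum x_j$. Since the tunnels are balls, every stiff structure is equivalent to one in position. Let $\zeta$ be stiff and in \emph{minimal position}, that is, of least complexity in its equivalence class.

Round the edges of $\Sigma$, make the boundaries of the faces Legendrian, and make the faces convex. The dividing sets on $\partial X$, on the $A_j$ and on the faces form the \emph{diagram} of $\zeta$. By flexibility and the uniqueness of tight balls, two structures with isotopic diagrams and tight cells are equivalent.

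A bypass on either side of $A_j$, along an arc in its band, would lower $x_j$ by two. So there is none. A dividing arc of a face with both ends on one gate would cut off an outermost such arc, which gives a bypass along that gate. By stiffness and minimality we conclude:
\begin{equation}
\label{nogate}
\parbox{0.85\textwidth}{no convex disk in $V$ with the same Legendrian boundary as a face has a dividing arc with both ends on one gate.}
\end{equation}

Cut the dividing sets of $\Sigma$ and of the faces along the boundaries of the faces. The following families of parallel arcs are called \emph{strips}:
\begin{itemize}
\item on a face, the arcs joining two given distinct gates;
\item in a band, the arcs joining two neighboring gates;
\item in a square, the three families into which a straight multicurve is cut;
\item in a rectangle, the arcs crossing from one side of the band to the other.
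\end{itemize}
Only a bounded number of arcs lie in no strip. Indeed $\Gamma_\Sigma$ meets the boundaries of the faces boundedly often outside the gates, so on the faces this follows from \eqref{nogate}. In a rectangle no arc returns to the same side of the band, by minimality. There are no closed curves in these disks, by tightness. Hence the diagram is determined by one of finitely many combinatorial patterns together with the number of arcs in each strip.

\subsection{Spirals}

Let $Z$ be $D^2\times\R$ with the tight structure $\ker(\cos t\,du-\sin t\,dv)$. The lines $\{pt\}\times\R$ are Legendrian. The boundary is convex and its dividing set consists of two helices.

There is no bypass inside $Z$ along a vertical segment of $\partial Z$. Otherwise, dividing by a long translation, we would get a standard neighborhood of a Legendrian knot containing a longitudinal curve with larger twisting than the core. Taking the knot to be an unknot with $tb=-1$ would contradict Bennequin's inequality.

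Let $B$ be a cell with rounded edges. Its dividing set $\Gamma_B$ is connected. A \emph{cycle} is a closed path through the strips on $\partial B$, where the two sides of a face strip count as different strips. We identify a cycle with the vector that counts its passages through each strip. The next lemma is our version of the holonomy argument of \cite{cgh}.

\begin{lemma}
\label{spiral}
There are cycles $z$ of bounded length and integers $n_z\geq0$ such that the vector counting the arcs in the strips of $\partial B$ differs from $\sum n_zz$ by a bounded amount. There are disjoint annuli $G_z\subset\partial B$, following the cycles $z$, on which $\Gamma_B$ looks like the dividing set of a piece of $\partial Z$, handedness included. The length of that piece tends to infinity with $n_z$.
\end{lemma}

\noindent {\it Proof:}
Take an arc that crosses a face strip on $\partial B$, or the core of the band if $B$ is a tunnel. Let $p_1,\ldots,p_y$ be its intersections with $\Gamma_B$, in order. There is no bypass in $B$ along $p_ip_{i+1}p_{i+2}$. For a tunnel this was noted above. For a face, pushing the face across the bypass would create an arc with both ends on one gate, contradicting \eqref{nogate}.

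On a sphere with connected dividing set there are two kinds of attaching arcs. They are mirror images of each other, and exactly one kind is trivial from the inside. Orient $\Gamma_B$ as the boundary of the region containing the segment $p_ip_{i+1}$. Then the kind of $p_ip_{i+1}p_{i+2}$ is determined by the cyclic order of the three points on $\Gamma_B$. Trivial bypasses exist, so all our arcs are of the other kind.

The regions alternate with $i$. So for a fixed orientation of $\Gamma_B$ the cyclic order of $(p_i,p_{i+1},p_{i+2})$ alternates too. For one of the two orientations, $p_3$ therefore lies on the arc from $p_1$ to $p_2$, then $p_4$ on the arc from $p_3$ to $p_2$, then $p_5$ on the arc from $p_3$ to $p_4$, and so on. Thus $\Gamma_B$ visits the points in the order
$$p_1,\,p_3,\,p_5,\,\ldots,\,p_6,\,p_4,\,p_2 .$$
Away from the ends, two consecutive visits to the strip have positions differing by two, and cross it in the same direction. For a tunnel this already gives the spiral, so let $B$ be one of the other cells.

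Let $\nu$ be the number of strips on $\partial B$. Call an arc \emph{marginal} if it lies in no strip, or is among the first four or last four arcs of its strip. Call it \emph{deep} if no marginal arc is within $10\nu$ steps of it along $\Gamma_B$. All but boundedly many arcs are deep. Along a path of nonmarginal arcs, the two nearest arcs on either side form parallel paths.

Follow $\Gamma_B$ from a deep arc. It alternates between face strips and strips on $\Sigma$. Within $2\nu+2$ steps it contains a lap that returns to a face strip and repeats no face strip on the way. This lap follows a cycle $z$ and goes from position $j$ to position $j+2$, say. Its parallel paths starting at $j+2$ and at $j-2$ are therefore the next lap and the previous lap of $\Gamma_B$. By induction $\Gamma_B$ follows $z$ periodically, in both directions, for as long as it is nonmarginal. This includes the arc we started from.

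So the arcs that are not deep cut $\Gamma_B$ into boundedly many stretches, each running periodically around one cycle. Let $n_z$ be the total number of full laps around $z$. The longest stretch around $z$, together with the parallel arcs between its laps, spans an annulus $G_z$ in which $\Gamma_B$ spirals with shift two. All arcs in $G_z$ follow $z$, so different cycles give disjoint annuli.

Finally, the handedness of such a spiral determines the kind of the attaching arcs across it. Both here and in $Z$ these arcs admit no bypass from the inside, so the handedness agrees. \hfill $\Box$

\subsection{Models}

\begin{prop}
\label{models}
There is a finite list of \emph{models}. A model consists of a contact structure $\zeta_0$ in position, a line field $\tau\subset\zeta_0$ on an open subset of $X$, tangent to $\partial X$, a finitely generated monoid $\W\subset\N^p$, and properly embedded surfaces $S_w$, $w\in\W$, transverse to $\tau$. Writing $\zeta_w$ for $\zeta_0$ twisted once along $S_w$, we have:

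(a) $S_w$ is determined by $w$ up to sliding along $\tau$. Its components are surfaces $S_{w'}$ whose weights $w'$ add up to $w$. If $S_w$ is closed, it is a normal surface for the polyhedral decomposition.

(b) After an isotopy $\zeta_w$ is in position. Its complexity is that of $\zeta_0$ plus the number of disks in which $S_w$ meets the tunnels. Twisting $\zeta_w$ along $S_{w'}$ gives a structure equivalent to $\zeta_{w+w'}$.

(c) On $T_i$ the dividing set of $\zeta_0$ and all the curves $\partial S_w$ can be oriented to cross $\tau$ in the same direction. The class $\partial_iw\in H_1(T_i)$ of $\partial S_w$ is additive in $w$, and $[\Gamma_i(\zeta_w)]=[\Gamma_i(\zeta_0)]+\partial_iw$. If some $\Gamma_i(\zeta_w)$ meets $a_i$ only once, then all curves $\partial S_{w'}\cap T_i$ are parallel to $a_i$.

(d) Every stiff structure is equivalent to a structure $\zeta_w$ in minimal position, for some model and some $w\in\W$.
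\end{prop}

\noindent {\it Proof:}
\emph{The weights.} Apply Lemma~\ref{spiral} to all cells of a stiff structure in minimal position. Keep only the cycles with $n_z$ larger than a fixed large constant, and absorb the others into the bounded error. The \emph{type} of the structure consists of the combinatorial pattern of its diagram, the remaining cycles, and the error vectors. There are finitely many types.

Within a type the diagram is determined by the vector $n=(n_z)\in\N^p$. By Dickson's lemma the set of vectors that occur has finitely many minimal elements. For each of them choose a structure $\zeta_0$, with vector $n^0$.

Let $\W$ be the set of $w\in\N^p$ such that every strip not on $\partial X$ receives the same total weight from the cycles on its two sides. This monoid is finitely generated. Every stiff structure in minimal position has $n=n^0+w$ for some $\zeta_0$ of its type and some $w\in\W$.

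\emph{The line field.} By flexibility we may assume that the strips used by the cycles are ruled by Legendrian arcs transverse to the dividing arcs. We may also assume that the gates at their ends have ruled collars, in $\Sigma$ and in the faces. Extend the direction of the rulings to a Legendrian line field $\tau$ on a neighborhood. Round the edges of the cells along these gates by surfaces tangent to $\tau$. Each $G_z$ now has the characteristic foliation of a long piece of $\partial Z$, and hence the same contact germ.

Near the two ends of $G_z$, Legendrian realize two core circles that meet $\Gamma_B$ twice. Do the same on $\partial Z$. These circles bound convex disks with connected dividing set, in $B$ and in $Z$. We take the disks in $B$ disjoint for all $z$, and with the same characteristic foliations as those in $Z$. By the uniqueness of tight balls, the part of $B$ between the two disks is contactomorphic to the corresponding part of $Z$. So the middle of $G_z$ bounds a cylinder $C_z=D^2\times I\subset B$ fibered by Legendrian arcs. Extend $\tau$ over $C_z$ by these arcs.

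\emph{The surfaces.} Given $w\in\W$, draw in each strip as many disjoint arcs transverse to the ruling as $w$ prescribes. Join them in order through the collars of the gates. On the boundary of a cell we obtain a multicurve with weights $\sum w_zz$. A multicurve transverse to the ruling is determined by its weights, up to sliding along the ruling. So this one slides to the boundary of a union of horizontal disks, $w_z$ of them in each $C_z$. Spread the sliding over a collar of $\partial B$ and add those disks. The union over all cells is $S_w$.

This gives (a). Note that a closed $S_w$ meets the tunnels in meridian disks and the faces in arcs joining distinct edges.

The strips on $T_i$ are coherently oriented by a straight multicurve, which gives the orientations in (c). If $a_i$ is met only once, no cycle of the type crosses $a_i$.

\emph{The twisted structures.} On a ruled rectangle the dividing arcs alternate with the lines along which the rectangle is tangent to the contact plane. An extra half turn along each ruling adds one such line and one dividing arc. So $\Sigma$ and the faces remain convex for $\zeta_w$. Its diagram is that of $\zeta_0$, with as many arcs added to each strip as $S_w$ has there.

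The cells remain tight. To see this, slide $S_w\cap B$ into the cylinders, which keeps $\partial B$ convex. Twisting then just replaces each $C_z$ by a longer piece of $Z$. Thus $B$ is glued from tight balls along disks with connected dividing set.

The same argument applies to a further twisting of $\zeta_w$. Since a structure with tight cells is determined by its diagram, (b), (d) and the rest of (c) follow. \hfill $\Box$

\section{Finiteness on hyperbolic real manifolds}
\label{secfin}

We prove a slightly more general statement.

\begin{theorem}
\label{general}
Let $(M,c)$ be a closed connected real 3-manifold with real part $L\neq\emptyset$. Suppose that $M$ is irreducible and contains no incompressible torus, and that $(M-L)/c$ is a hyperbolic manifold of finite volume. Then $M$ carries finitely many real tight contact structures up to equivariant isotopy.
\end{theorem}

This implies Theorem~\ref{finite}. If $M$ is hyperbolic then $M/c$ is a hyperbolic orbifold by the orbifold theorem \cite{blp}, and the complement of its singular locus is hyperbolic \cite{ko}. Theorem~\ref{general} also covers the double branched cover of any hyperbolic knot in $S^3$, provided that the cover has no incompressible torus.

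Let the tubes be neighborhoods of the components of $L$, and let $a_i$ be the meridians of the quotient tubes. Use the Epstein--Penner decomposition of $X$ into convex ideal polyhedra \cite{ep}.

Given a real tight structure, make the tubes standard. Its quotient $\zeta$ has a dividing curve on $T_i$ that meets $a_i$ once, and it is stiff by Lemma~\ref{rigid}(b). By Proposition~\ref{models} it is equivalent to some $\zeta_w$ in minimal position. Fix the model, and call the weights $w$ that arise in this way \emph{realized}. By Lemma~\ref{equiv} it suffices to bound the realized weights.

We may assume that some weight is realized. Then all boundary curves of all the surfaces $S_w$ are meridians. Let $k(w)$ be the number of boundary curves of $S_w$, and $|w|$ the sum of the entries of $w$.

\subsection{Closed surfaces}

\begin{lemma}
\label{closed}
A closed surface $S_w$ is a union of cusp tori, that is, links of ideal vertices.
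\end{lemma}

\noindent {\it Proof:}
The surface is transverse to $\tau\subset\zeta_0$, so $\zeta_0$ cuts out a line field on it and $\chi(S_w)=0$. We now follow \cite{la}. Define the area of a disk of $S_w$ in a polyhedron as the sum of the exterior dihedral angles at the edges it crosses, minus $2\pi$. The angles around each edge add up to $2\pi$, so the total area is $-2\pi\chi(S_w)=0$.

The boundary of each disk is a closed path without backtracking in the dual graph of the polyhedron, so it contains a simple circuit. For a convex ideal polyhedron the exterior angles are positive. Their sum along a simple circuit is at least $2\pi$, with equality only for the link of a vertex \cite{ri}. Hence all areas vanish and all disks are vertex links. \hfill $\Box$

\begin{lemma}
\label{cusp}
There is a constant $C$ such that $|w|\leq C(k(w)+1)$ for all realized $w$.
\end{lemma}

\noindent {\it Proof:}
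Fix connected surfaces $F_j$ whose weights generate $\W$. By Lemma~\ref{closed} the closed ones are cusp tori, which we place disjointly. Place the others transverse to these. Identifying surfaces with their weights, write $w=\sum t_jF_j$ and $k=k(w)$. If $F_j$ has boundary then $t_j\leq k$. It remains to bound the coefficient $t$ of a cusp torus $T$.

Let $\zeta'$ be obtained from $\zeta_0$ by twisting $t_j$ times along each of the other generators in turn. Write $T=\R^2/\Z^2$, with $x$ the meridian coordinate. The line field cut out by $\zeta'$ on $T$ is given by an angle function $f:\R^2\to\R$.

The other cusp tori do not affect $f$. Along a path in $T$, twisting along $F_j$ changes $f$ by at most $(t_j+1)\pi$ for each crossing with $F_j$. Hence
$$f=\pi(m_1x+m_2y)+g,$$
where $m_1,m_2\in\Z$, $g$ is periodic, and both $|m_1|$ and $\max|g|$ are at most $C_1(k+1)$, with $C_1$ independent of $w$.

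Twisting $\zeta'$ $t$ times along $T$ gives a structure equivalent to $\zeta_w$. It contains the layer $\theta=f+s$, $0\leq s\leq t\pi$. Since $c$ reverses the coorientation of the real structure, its quotient is not coorientable along a meridian. So $m_1$ is odd, and in particular nonzero.

Taking $g+s$ as the new coordinate $s$, we find a smaller layer
$$\ker(\cos\theta\,dx-\sin\theta\,dy),\qquad \theta=\pi(m_1x+m_2y)+s,$$
of length at least $t\pi-2\max|g|$. Suppose that this length exceeds $\pi|m_1|$.

In the coordinates $(x',y,s)$, where $x'=x+s/(\pi m_1)$, the defining form does not depend on $s$. An invariant layer is contactomorphic to any shorter one, by a map that is a translation in $s$ near each end and is isotopic to a rescaling of $s$. Shorten the layer by $\pi|m_1|$. In the original coordinates the far end is then shifted by one full turn in $x$. So shortening the layer has the effect of a Dehn twist along $T$. Since $T$ is boundary parallel, this twist is isotopic to the identity of $X$.

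The shortened structure is $\zeta'$ twisted $t-|m_1|$ times along $T$. Thus $\zeta_w$ is equivalent to $\zeta_{w-|m_1|T}$, which has smaller complexity because $T$ crosses a tunnel. This contradicts minimality. Therefore $t\pi\leq2\max|g|+\pi|m_1|$. \hfill $\Box$

\begin{remark}
That twisting along a torus with a winding line field can amount to a Dehn twist is observed in \cite[Section~1.4]{cgh}.
\end{remark}

\subsection{Surfaces that meet the real part}

Let $F$ be a connected surface of the model with nonempty boundary. Its preimage in $\tilde X$ is connected, because each boundary meridian has connected preimage. Cap it off with invariant meridian disks of the tubes to get a closed invariant surface $\hat F\subset M$. It meets $L$ once for each boundary curve of $F$.

\begin{lemma}
\label{four}
$F$ has at most four boundary curves. If $F$ is two-sided, there is a number $K(F)$ such that for realized $w$ fewer than $K(F)$ components of $S_w$ have the weight of $F$.
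\end{lemma}

\noindent {\it Proof:}
Outside the capping disks, the lift of $\zeta_0$ cuts out a $c$-invariant line field on $\hat F$. A boundary curve of $F$ on $T_i$ has algebraic intersection $\pm1$ with $\Gamma_i(\zeta_0)$. So along it the line field makes half a turn relative to the tangent direction, and along its preimage one full turn. Hence the index on each capping disk is $0$ or $2$. The boundary curves on $T_i$ slide to one another along $\tau$, so the index depends only on the component of $L$.

If some index is $2$, then $\chi(\hat F)\geq2$. So $\hat F$ is a sphere and exactly one disk has index $2$. This sphere meets a component of $L$ exactly once, which is impossible in an irreducible manifold. Thus all indices vanish, $\chi(\hat F)=0$, and the line field extends over $\hat F$. If $F$ has $k'$ boundary curves then $k'/2=\chi(\hat F/c)\leq2$.

Now let $F$ be two-sided. Then $\hat F$ is a torus, on which $c$ preserves the orientation and has fixed points. So $c$ acts on $H_1(\hat F)$ as $-1$. The torus is compressible. Let $\gamma$ be the boundary of a compressing disk, chosen away from the capping disks.

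The winding number of the line field along $\gamma$, relative to the tangent of $\gamma$, depends only on the oriented isotopy class of $\gamma$ in $\hat F$. It is preserved by $c$, and it changes sign when $\gamma$ is reversed. As $c(\gamma)$ is isotopic to $\gamma$ reversed, this number is zero. So the angle between the line field and $\gamma$ is a real valued function $h$ on $\gamma$. It depends only on $\zeta_0$ and on our fixed copy of $F$.

Suppose that $K$ components of $S_w$ have the weight of $F$. They are parallel, and we slide $S_w$ so that they lie in a thin neighborhood of $F$ that meets no other component. Then the lift of $\zeta_w$ contains an annulus $\gamma\times[0,K\pi]$, tangent to $\tau$, on which the angle between the contact plane and the annulus is $h+s$.

If $K\pi>\max h-\min h+\pi$, this annulus contains the graph $s=j\pi-h$ for some integer $j$. The contact plane is tangent to the annulus along the graph. So the graph is a Legendrian curve isotopic to $\gamma$, and its contact framing is the framing given by $\hat F$ and by the compressing disk. It is an unknot with $tb=0$ in $M$. Hence $w$ is not realized. \hfill $\Box$ \\

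\noindent {\it Proof of Theorem~\ref{general}:}
Let $w$ be realized with $k=k(w)\geq1$. By Lemma~\ref{four}, $S_w$ has at least $k/4$ components with boundary. By Lemma~\ref{cusp} their total weight is at most $2Ck$. So at least $k/8$ of them have weight at most $16C$.

There are only finitely many connected surfaces $F$ of weight at most $16C$. A two-sided one occurs fewer than $K(F)$ times as a component of $S_w$. A one-sided one occurs at most once, since it cannot be slid off itself. So $k$ is bounded independently of $w$. By Lemma~\ref{cusp} so is $|w|$. \hfill $\Box$

\section{Nonexistence on Dehn fillings}
\label{secnone}

Let $(Y,c)$ be as in Theorem~\ref{none}. The tubes are now the filling solid torus $N$ and neighborhoods of the real knots in $Y$. The quotient $X$ does not depend on the filling. Let $T_0=\partial Y/c$. On the other boundary tori let $a_i$ be the meridian.

\begin{prop}
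\label{slopes}
There are a finite set of slopes $\sigma$ on $\partial Y$ and a constant $C$ with the following property. Every real tight structure on every filling $Y(r)$ can be equivariantly isotoped so that $\partial N$ is convex with two dividing curves, whose slope $s$ satisfies $\Delta(s,\sigma)\leq C$ for one of the slopes $\sigma$.
\end{prop}

\noindent {\it Proof:}
Consider the equivariantly isotopic structures for which $T_0$ is convex with connected dividing set $\Gamma_0$. They exist, since $N$ can be made a standard neighborhood of a Legendrian core. Choose one that minimizes $|\Gamma_0\cap a_0|+|\Gamma_0\cap b_0|$, with $\Gamma_0$ straight, and make the other tubes standard.

A bypass along an arc of $a_0-U_0$ or $b_0-U_0$ would lower this sum, and by Lemma~\ref{rigid}(a) it would keep $\Gamma_0$ connected. So there is none. Together with Lemma~\ref{rigid}(b), this shows that the quotient structure is stiff. It is therefore equivalent to some $\zeta_w$ in one of finitely many models.

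In that model $\sum_i\partial_iv\cdot\partial_iv'=0$ for all $v,v'\in\W$. This is Hatcher's argument \cite{ha}, which we recall. Put $S_v$ and $S_{v'}$ in general position, both transverse to $\tau$. Along an arc of intersection, turn $S_v$ into $S_{v'}$ through the sectors that do not contain $\tau$. The sense of this rotation is constant along the arc. Seen from outside $X$, it is therefore opposite at the two ends. At each end it is the sign of the intersection of the boundary curves, because these cross $\tau$ in the same direction. So the signs cancel in pairs.

For $i\neq0$ all classes $\partial_iv$ are multiples of $a_i$. Hence $\partial_0v\cdot\partial_0v'=0$, and all classes $\partial_0v$ are multiples of one primitive class $\sigma_0$. By Proposition~\ref{models}(c),
$$[\Gamma_0(\zeta_w)]\cdot\sigma_0=[\Gamma_0(\zeta_0)]\cdot\sigma_0,$$
which depends only on the model. Lift to $\partial Y$. \hfill $\Box$ \\

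\noindent {\it Proof of Theorem~\ref{none}:}
The distance between two slopes in the Farey graph is at most their intersection number. So all slopes $s$ in Proposition~\ref{slopes} lie within some distance $d$ of $\infty$. Put $D=2d+3$.

Let $r$ satisfy the hypothesis for some $i\geq D$, and note that $m\geq i+7$. Suppose that $Y(r)$ is real tight, and let $s$ be given by Proposition~\ref{slopes}.

Let $\rho_h$ be the convergents of $r$, and $I_h$ the closed interval between $\rho_{h-1}$ and $\rho_h$, for $1\leq h<m$. These intervals are nested, contain $r$ in their interiors, and are bounded by Farey edges. Farey edges do not cross. So a Farey path from $\infty$ to a point of $I_i$ contains an endpoint of each of $I_1,\ldots,I_i$. A vertex is an endpoint of at most two of them, so the path has length at least $i/2>d$. Thus $s\notin I_i$.

Consider the shortest monotone path from $r$ to $s$ used in Lemma~\ref{blocks}. The convergents lie alternately on the two sides of $r$. Choose $j\in\{i,i+1\}$ so that $\rho_{j-1}$ is on the side towards which the path leaves $r$. The path must leave each of $I_{j+5},I_{j+4},I_{j+2},I_j$ through the endpoint on that side. Hence it passes through
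$$\rho_{j+5},\quad\rho_{j+3},\quad\rho_{j+1},\quad\rho_{j-1}.$$

Since $\alpha_{j+1}=\cdots=\alpha_{j+5}=1$, successive slopes in this list are Farey neighbors. So they are consecutive on the shortest path. Moreover, as vectors,
$$\rho_{j+5}+\rho_{j+1}=3\rho_{j+3},\qquad \rho_{j+3}+\rho_{j-1}=3\rho_{j+1}.$$
This contradicts Lemma~\ref{blocks}.

Finally, the continued fraction of almost every real number contains six consecutive ones beyond the place $D$. Such an irrational number has a neighborhood in which all rational numbers satisfy the hypothesis. So it is not in the closure of the set of real tight slopes. \hfill $\Box$ \\

\noindent {\it Proof of Corollary~\ref{betti}:}
By \cite{my} there is a null-homologous hyperbolic knot in the connected sum of $b$ copies of $S^1\times S^2$. Let $Y$ be the double cover of its exterior determined by a Seifert surface, and let $c$ be the deck transformation. Then $Y$ is hyperbolic with one cusp, $c$ is free, and $b_1(Y)\geq b+1$. So $b_1(Y(r))\geq b$ for every $r$.

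The core of the filling is a real knot exactly when $c$ acts on $\partial Y$ as the translation by $r/2$. This is a condition on $r$ modulo $2$, and every open interval contains infinitely many slopes that satisfy it. Apply Theorem~\ref{none} to both orientations of $Y$, and take such slopes in an interval that is excluded for both.

All but finitely many of these fillings are hyperbolic. They form infinitely many different manifolds, since the lengths of their core geodesics tend to zero. They are irreducible with positive first Betti number, so they carry tight contact structures for both orientations \cite{ga,et}. \hfill $\Box$

\end{document}
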